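\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Approximations of higher-dimensional persistence]{Approximations of higher-dimensional intrinsic persistence by finite samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk proved that, at every scale, the fundamental group and the first homology of the Rips complex of a compact geodesic space can be computed from any sufficiently dense finite sample. We determine when the homological statement holds through dimension $k$, for every $k$ and every scale. The necessary and sufficient condition concerns the Rips complexes of intersections of at most $k+1$ balls.

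It follows that samples compute the second homology at scale $r$ unless $3r$ is the length of a closed geodesic, and at every scale if the space is nonpositively curved. In dimension three they can fail on a whole interval of scales, even for an analytic metric on the $2$-sphere. For a finite metric graph they succeed in every dimension at every scale, with an explicit density, and at all but finitely many scales they recover the whole homotopy type.
\end{abstract}

\maketitle

\section{Introduction}

The Rips complex $\Rips(X,r)$ of a geodesic space has uncountably many vertices, so in computations it is replaced by $\Rips(S,r)$ for a finite sample $S\subset X$. Stability guarantees that the two persistence diagrams are close. It does not guarantee that the two complexes have the same homology at any given scale.

At small scales they do, for closed Riemannian manifolds \cite{Haus,Lat,Maj2} and for metric graphs \cite{Maj1}. Virk \cite[Theorem 4.2]{V2} removed the restriction on the scale in dimension one: if $X$ is compact and geodesic and $r>0$, then every sufficiently dense sample computes $\pi_1$ and $H_1$ of $\Rips(X,r)$. He left higher dimensions for future work. The results we know in that range concern particular curves. Dense samples recover the homotopy type for the geodesic circle \cite[Section 5]{AA}, while for Euclidean ellipses they can produce arbitrarily large second homology \cite{AAR}.

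In this paper we extend Virk's theorem to all dimensions, in the form of an equivalence. Call a finite set $A\subset X$ an $r$-limit set if its diameter can be made less than $r$ by arbitrarily small moves of its points. Theorem \ref{ThmMain} states that all sufficiently dense samples of a compact geodesic space compute $H_0,\dots,H_k$ of $\Rips(X,r)$ if and only if
\[
\widetilde H_i\Big(\Rips\Big(\bigcap_{a\in A}B(a,r),\,r\Big)\Big)=0
\quad\text{for all nonempty $r$-limit sets $A$ and all } i\le k-|A|.
\]
The condition is sufficient in every compact metric space, and there is a version for homotopy groups (Theorem \ref{ThmHtpy}). For $k=1$ it holds automatically in geodesic spaces, which accounts for Virk's theorem. The principal consequences are the following.
\begin{enumerate}
\item Theorem \ref{ThmTwo}: The second homology is obtained by dense samples whenever $X$ has no closed geodesic of length $3r$. This covers almost every $r$ for closed Riemannian manifolds, and all but finitely many $r$ for analytic ones. For locally CAT(0) spaces no scale is excluded.
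\item Theorem \ref{ThmThree}: Dimension two is the limit for manifolds. On some analytic $2$-spheres, arbitrarily dense samples give the wrong third homology at each scale in an interval.
\item Theorems \ref{ThmGraph} and \ref{ThmGraphAll}: For a finite metric graph every scale works in every dimension. At all but finitely many scales $\Rips(S,r)\hookrightarrow\Rips(X,r)$ is a homotopy equivalence for all sufficiently dense $S$. In particular $\Rips(X,r)$ then has the homotopy type of a finite complex.
\item Theorem \ref{ThmStab} and Corollary \ref{CorTwo}: Spurious bars of a sample, even a noisy one, can be born only near specific scales. In dimension two these are $0$ and the thirds of lengths of closed geodesics.
\end{enumerate}

The closest recent work is that of M\'emoli and Wang \cite{MW}. They show that the filtration of $X$ itself changes only at stationary values of the diameter, and that closed analytic manifolds have finite barcodes in each dimension. Their method deforms configurations continuously and so does not apply to finite samples. By (2), samples can in fact fail at scales where the homology of $\Rips(X,r)$ does not change. Births in dimension one were located by Gori\v can and Virk \cite{GV}, and two-dimensional classes generated by geodesic circles were found by Virk \cite{V3}.

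Our proof combines Virk's interleaving with the bad simplex argument, as formulated by Hatcher and Vogtmann \cite{HV}. Links were used in a Morse theory of Rips complexes by Zaremsky \cite{Zar}, and our jammed sets are a metric version of the pointwise extremal sets of Katz \cite{Katz}. The new step is an induction on links along a decreasing sequence of scales (Proposition \ref{PropDescent}), which works uniformly for all dense samples.

\textbf{Overview.} Section 2 fixes notation and recalls the interleaving. Section 3 relates links to the connectivity of bonding maps. Section 4 contains the criterion and the stability result. Section 5 treats dimensions two and three, and Section 6 treats graphs. The last section describes what remains open.

\section{Preliminaries}

For a metric space $Y$, the simplices of $\Rips(Y,r)$ are the finite subsets of diameter less than $r$. The inclusions $\Rips(Y,t)\subset\Rips(Y,t')$ are the \textbf{bonding maps}. A subset $S\subset X$ is $s$-\textbf{dense} if every point of $X$ is at distance less than $s$ from a point of $S$. We write
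\[\mu_r\colon\Rips(S,r)\hookrightarrow\Rips(X,r).\]
A \textbf{geodesic} is a shortest path. A \textbf{closed geodesic} is a locally isometric map from a circle of positive length; it need not be injective.

Homology has coefficients in a fixed ring $R$, either $\mathbb Z$ or a field, and $\widetilde H_{-1}(\emptyset)=R$. A scale is a \textbf{critical value} of $H_k$-persistence unless all bonding maps between nearby scales induce isomorphisms on $H_k$.

A complex is $n$-\textbf{acyclic} if $\widetilde H_i=0$ for $i\le n$. Thus $(-1)$-acyclic and $(-1)$-connected both mean nonempty, and for $n\le-2$ neither is a restriction. An inclusion $K\subset K'$ is $n$-\textbf{connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, at all basepoints. It is $n$-\textbf{acyclic} if the same holds for homology, that is, if $H_i(K',K)=0$ for $i\le n$.

For $n\ge-1$, we call $K\subset K'$ $n$-\textbf{trivial} if $K'\ne\emptyset$ and the $n$-skeleton of $K$ contracts to a point in $K'$. This property is kept when $K'$ is enlarged. For $n\ge0$ we have:
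\begin{equation}\label{EqTriv}
\text{if $K\subset K'$ is $n$-trivial and $n$-connected, then $K'$ is $n$-connected.}
\end{equation}

\textbf{Convention.} Each statement about connectivity in Sections 2 and 3 has a \textbf{homological version}. In it, ``connected'' is replaced by ``acyclic'', and ``$n$-trivial'' means that $K'\neq\emptyset$ and that the inclusion is zero on $\widetilde H_i$ for $0\le i\le n$. The proofs given apply to both versions.

The next lemma uses the interleaving of \cite[Section 3]{V2}.

\begin{Lemma}\label{LemInter}
Suppose $S\subset X$ is $s$-dense, $r>2s$, $k\geq 1$, and $\Rips(Y,r-2s)\subset\Rips(Y,r)$ is $k$-connected for both $Y=S$ and $Y=X$. Then $\mu_r$ is $k$-connected. If the bonding map for $X$ is injective in dimension $k$, then $\mu_r$ is bijective in dimension $k$.
\end{Lemma}

\begin{proof}
Choose $\nu\colon X\to S$ fixing $S$ and moving points by less than $s$. It defines a simplicial map $\Rips(X,r-2s)\to\Rips(S,r)$. The composition $\nu\mu_{r-2s}$ is the bonding map for $S$, so $\nu$ is surjective in dimensions $i\le k$. The composition $\mu_r\nu$ is contiguous to the bonding map for $X$. Hence $\mu_r$ is surjective in dimensions $i\le k$, and injective in each such dimension in which the bonding map for $X$ is injective. Basepoints may be taken in $S$, where the contiguity is stationary.
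\end{proof}

\section{Links}

\begin{Definition}
Let $Y$ and a finite set $A$ lie in a common metric space. For $t>0$ put
\[
U_t^Y(A)=\{y\in Y\mid d(y,a)<t\ \ \forall a\in A\},\qquad L_t^Y(A)=\Rips(U^Y_t(A),t).
\]
We call $L^Y_t(A)$ the \textbf{link} of $A$. Points of $A$ are allowed to be its vertices, and $L_t^Y(\emptyset)=\Rips(Y,t)$. We omit the superscript when $Y$ is clear, and apply the notation to tuples through their sets of entries.
\end{Definition}

\begin{Definition}
Let $X$ be a compact metric space and $k\geq 1$. Let $D_m(r)\subset X^m$ be the closure of the set of tuples of diameter less than $r$. An $r$-\textbf{limit set} is the set of entries of a tuple in some $D_m(r)$, $m\geq 1$.

The scale $r$ is $k$-\textbf{admissible} if $L^X_r(A)$ is $(k-|A|)$-acyclic for every $r$-limit set $A$. It is \textbf{homotopically $k$-admissible} if all these links are $(k-|A|)$-connected.
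\end{Definition}

Only sets with $|A|\le k+1$ matter here, and most of them can be discarded at once. Call $A$ \textbf{jammed} (at scale $r$) if no point of $A$ lies in the closure of $U^X_r(A)$.

\begin{Lemma}\label{LemCone}
If $A$ is not jammed, then $L^X_r(A)$ is contractible.
\end{Lemma}

\begin{proof}
The link is nonempty, and a finite subcomplex $K$ of it lies in $L_u(A)$ for some $u<r$. Choose $x\in U_r(A)$ within $r-u$ of a point $a\in A$. Every vertex of $K$ is at distance less than $u$ from $a$, hence less than $r$ from $x$. So $K$ lies in the star of $x$.
\end{proof}

\subsection{Descent}

In this subsection $Y$ is any metric space and all links are taken in $Y$. The first lemma is a case of the bad simplex argument \cite[Section 2.1]{HV}.

\begin{Lemma}\label{LemBad}
Let $\sigma\subset Y$ be finite, possibly empty, and let $0<u<t$ and $n\ge0$. Call a nonempty simplex $\rho$ of $L_t(\sigma)$ \textbf{bad} if each of its vertices is at distance at least $u$ from some point of $\sigma\cup\rho$. If $L_u(\sigma\cup\rho)$ is $(n-|\rho|)$-connected for every bad $\rho$, then $L_u(\sigma)\subset L_t(\sigma)$ is $n$-connected.
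\end{Lemma}

\begin{proof}
For a simplex $\tau$ of $L_t(\sigma)$, let $b(\tau)$ be the set of its vertices that are at distance at least $u$ from some point of $\sigma\cup\tau$. This set is bad or empty, and it grows with $\tau$. The subcomplexes $F_j=\{\tau\mid |b(\tau)|\le j\}$ exhaust $L_t(\sigma)$, and $F_0=L_u(\sigma)$.

For bad $\rho$, the simplices with $b(\tau)=\rho$ are exactly the disjoint unions of $\rho$ with a possibly empty simplex of $L=L_u(\sigma\cup\rho)$. So $F_j$ is obtained from $F_{j-1}$ by attaching the join $\rho*L$ along $\partial\rho*L$, once for each bad $\rho$ with $|\rho|=j$. The complex $\rho*L$ is contractible. Since $\partial\rho$ is a $(j-2)$-sphere and $L$ is $(n-j)$-connected, $\partial\rho*L$ is $(n-1)$-connected. Hence each inclusion $F_{j-1}\subset F_j$ is $n$-connected.
\end{proof}

\begin{Proposition}\label{PropDescent}
Let $k\ge1$ and $t_0>t_1>\dots>t_{k+1}>0$. Suppose that
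\[L_{t_{j+1}}(\sigma)\subset L_{t_j}(\sigma)\quad\text{is $(k-|\sigma|)$-trivial}\]
for all $1\le j\le k$ and all $\sigma\subset Y$ with $1\le|\sigma|\le k+1$ and $\diam\sigma<t_0$. Then $\Rips(Y,t_1)\subset\Rips(Y,t_0)$ is $k$-connected.
\end{Proposition}

\begin{proof}
We prove the following by downward induction on $j=k+1,\dots,1$.
\begin{quote}
$(C_j)$ If $\sigma$ is finite, $\diam\sigma<t_0$ and $|\sigma|\ge j+1$, then $L_{t_j}(\sigma)$ is $(k-|\sigma|)$-connected.
\end{quote}
Statement $(C_{k+1})$ is vacuous. Assume $(C_{j+1})$, take $\sigma$ as in $(C_j)$, and put $n=k-|\sigma|$. For $n\le-2$ there is nothing to prove, and for $n=-1$ the link is nonempty by hypothesis. Let $n\ge0$.

If a point of $\sigma$ is a vertex of $L_{t_j}(\sigma)$, then this complex is a cone with that apex. Otherwise, apply Lemma \ref{LemBad} with $u=t_{j+1}$ and $t=t_j$. A bad simplex $\rho$ is disjoint from $\sigma$, so $|\sigma\cup\rho|=|\sigma|+|\rho|\ge j+2$. Also $\diam(\sigma\cup\rho)<t_0$. By $(C_{j+1})$, the link $L_{t_{j+1}}(\sigma\cup\rho)$ is $(n-|\rho|)$-connected. Therefore $L_{t_{j+1}}(\sigma)\subset L_{t_j}(\sigma)$ is $n$-connected. It is also $n$-trivial, so \eqref{EqTriv} gives $(C_j)$.

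Finally apply Lemma \ref{LemBad} with $\sigma=\emptyset$, $u=t_1$, $t=t_0$ and $n=k$. Bad simplices now have at least two vertices, so the hypothesis of the lemma follows from $(C_1)$.
\end{proof}

\subsection{Surjectivity}

We next pass from links in $X$ to links in nearby spaces. Two subsets of a metric space are $\beta$-\textbf{close} if each point of either is at distance less than $\beta$ from a point of the other. Two tuples are $\beta$-close if their corresponding entries are at distance less than $\beta$.

\begin{Lemma}\label{LemUnif}
Suppose $X$ and $D\subset X^m$ are compact, $n\ge-1$, and $L^X_r(A)$ is $n$-connected for all $A\in D$. For each $u\in(0,r)$ there is $\beta\in(0,r-u)$ with the following property. If $Y$ is $\beta$-close to $X$ in some metric space, and $\sigma\in Y^m$ is $\beta$-close to a tuple in $D$, then $L^Y_u(\sigma)\subset L^Y_{r-\beta}(\sigma)$ is $n$-trivial.
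\end{Lemma}

\begin{proof}
Put $\eps=(r-u)/5$ and fix $A\in D$. Choose a finite $\eps$-dense subset $F$ of $U^X_{u+\eps}(A)$. Then $K=\Rips(F,u+4\eps)$ is a finite subcomplex of $L^X_r(A)$. As the latter is $n$-connected, it contains a finite subcomplex $K'$ such that $K\subset K'$ is $n$-trivial. Choose $\beta_A\in(0,\eps/3)$ with $K'\subset L^X_{r-4\beta_A}(A)$.

Let $Y$ be $\beta_A$-close to $X$ and let $\sigma$ be $2\beta_A$-close to $A$. A vertex of $L^Y_u(\sigma)$ is within $\beta_A$ of a point of $U^X_{u+3\beta_A}(A)$, and so at distance less than $\eps+\beta_A$ from a point of $F$. Choosing such points defines a simplicial map $f\colon L_u^Y(\sigma)\to K$. Moving each vertex of $K'$ into $Y$ by less than $\beta_A$ defines a simplicial map $g\colon K'\to L^Y_{r-\beta_A}(\sigma)$.

The composition $gf$ moves vertices by less than $2\eps$. For a simplex $\tau$ of $L^Y_u(\sigma)$ we thus have
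\[\diam(\tau\cup gf(\tau))<u+4\eps<r-\beta_A.\]
So the inclusion $L^Y_u(\sigma)\subset L^Y_{r-\beta_A}(\sigma)$ is contiguous to a simplicial map factoring through $K\subset K'$. Hence it is $n$-trivial.

Cover $D$ by finitely many of the $\beta_A$-neighborhoods of tuples $A$, and let $\beta$ be the least of the corresponding numbers $\beta_A$.
\end{proof}

\begin{Proposition}\label{PropSurj}
Let $X$ be a compact metric space, $r>0$ and $k\ge1$.
\begin{enumerate}
\item If $r$ is homotopically $k$-admissible, there is $\delta\in(0,r)$ such that $\Rips(S,t)\subset\Rips(S,t')$ is $k$-connected for all $\delta$-dense $S\subset X$ and all $r-\delta\le t<t'\le r$.
\item If $L^X_r(A)$ is $(k-|A|)$-connected for all nonempty finite $A\subset X$ with $\diam A\le r$, there is $\delta\in(0,r)$ such that $\Rips(Y,t)\subset\Rips(Y,t')$ is $k$-connected for all metric spaces $Y$ with $d_{GH}(X,Y)<\delta$ and all $r-\delta\le t<t'\le r+\delta$.
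\end{enumerate}
In the homological version of (1), the hypothesis is that $r$ is $k$-admissible.
\end{Proposition}

\begin{proof}
For $1\le m\le k+1$, let $D^m=D_m(r)$ in case (1), and let $D^m$ consist of all $m$-tuples of diameter at most $r$ in case (2). Links of tuples in $D^m$ are $(k-m)$-connected.

Set $t_{k+1}=r/2$. For $j=k,\dots,1$, apply Lemma \ref{LemUnif} to each $D^m$ with $n=k-m$ and $u=t_{j+1}$. Let $\beta_j$ be the least of the resulting constants, and set $t_j=r-\beta_j$. Then $t_1>\dots>t_{k+1}$, and $\beta_1$ is the least of the $\beta_j$.

(1) Take $\delta=\beta_1$. Every $m$-tuple in $S$ of diameter less than $t'$ lies in $D^m$. Hence Proposition \ref{PropDescent} applies to the scales $t'>t>t_2>\dots>t_{k+1}$.

(2) By compactness choose $\delta\le\beta_1/2$ such that, for $m\le k+1$, every tuple in $X^m$ of diameter less than $r+3\delta$ is $\beta_1/2$-close to a tuple in $D^m$. Embed $X$ and $Y$ as $\delta$-close subsets of a metric space. Every $m$-tuple in $Y$ of diameter less than $t'$ is then $\beta_1$-close to a tuple in $D^m$, and we conclude as in (1).
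\end{proof}

\section{Approximation}

\begin{Theorem}\label{ThmMain}
[Obtaining homology of Rips complexes by finite samples]
Suppose $X$ is a compact geodesic space, $r>0$ and $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] The scale $r$ is $k$-admissible.
\item[(b)] There is $s>0$ such that $\mu_r$ induces isomorphisms on $H_0,\dots,H_k$ for every $s$-dense $S\subset X$.
\item[(c)] There is $s>0$ such that the same holds for every finite $s$-dense $S\subset X$.
\end{enumerate}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for every compact metric space. The implication (c)$\Rightarrow$(a) holds for every compact metric space whose spheres of radius $r$ have empty interior.
\end{Theorem}

\begin{proof}
\textbf{(a)$\Rightarrow$(b).} Take $\delta$ from the homological version of Proposition \ref{PropSurj}(1), and write $M_t=H_k(\Rips(X,t))$. The bonding maps between the modules $M_t$, $t\in[r-\delta,r]$, are surjective.

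Put $p=r-\delta/2$. Lemma \ref{LemInter}, applied at scale $p$ to a finite $\delta/4$-dense sample, shows that $M_p$ is finitely generated. So the kernel of $M_p\to M_r$ is finitely generated. Each of its generators dies at a scale less than $r$, because chains are finite. Hence the whole kernel dies at some $q\in(p,r)$. Since $M_p\to M_q$ is surjective, $M_q\to M_r$ is injective. Lemma \ref{LemInter} now gives (b) with $s=(r-q)/2$.

The implication (b)$\Rightarrow$(c) is clear. In a geodesic space spheres of positive radius have empty interior, since any point on them can be moved towards the center. We use only this property in the remaining implication, which has two steps.

\textbf{(c)$\Rightarrow$(a), links of simplices.} We claim that $L^S_r(B)$ is $(k-|B|)$-acyclic for every finite $s$-dense $S$ and every nonempty finite $B\subset X$ with $\diam B<r$. We use induction on $|B|$.

Write $B=B_0\sqcup\{a\}$. If $a\in S$, then $L^S_r(B)$ is a cone. Otherwise put $S'=S\cup\{a\}$. The complex $L^{S'}_r(B_0)$ is obtained from $L^S_r(B_0)$ by attaching a cone with apex $a$ over $L^S_r(B)$. Therefore
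\[
H_i\big(L^{S'}_r(B_0),L^S_r(B_0)\big)\cong\widetilde H_{i-1}\big(L^S_r(B)\big).
\]
The left side vanishes for $i\le k-|B_0|$. If $B_0=\emptyset$, this follows from (c) applied to $S$ and $S'$. If $B_0\ne\emptyset$, both complexes are $(k-|B_0|)$-acyclic by induction. This proves the claim.

\textbf{(c)$\Rightarrow$(a), links of limit sets.} Let $A$ be an $r$-limit set. The set
\[X_0=\{x\in X\mid d(x,a)\ne r\ \ \forall a\in A\}\]
is dense in $X$ and contains $U^X_r(A)$. Let $S\subset X_0$ be finite and $s$-dense in $X$. Perturb $A$ to a set $B$ of the same cardinality and of diameter less than $r$. If the perturbation is small, then $U_r^S(B)=U^S_r(A)$. By the claim, $L^S_r(A)$ is $(k-|A|)$-acyclic. Such sets $S$ exist, and every finite subcomplex of $L^X_r(A)$ lies in $L^S_r(A)$ for one of them. Hence $L_r^X(A)$ is $(k-|A|)$-acyclic.
\end{proof}

For $R=\mathbb Z$, the Universal Coefficients Theorem extends (b) to every Abelian coefficient group.

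\begin{Theorem}\label{ThmHtpy}
[Obtaining homotopy groups by finite samples]
Suppose $X$ is a compact metric space and $r$ is homotopically $k$-admissible. Then $\mu_r$ is $k$-connected for all sufficiently dense $S\subset X$. If the bonding maps $\Rips(X,t)\subset\Rips(X,r)$ are injective on $\pi_k$ for all $t<r$ near $r$, then $\mu_r$ is also an isomorphism on $\pi_k$ for all sufficiently dense $S$.
\end{Theorem}

\begin{proof}
Combine Proposition \ref{PropSurj}(1) with Lemma \ref{LemInter}.
\end{proof}

\begin{Remark}\label{RemOne}
In a geodesic space, no set of one or two points with diameter at most $r$ is jammed: move one point slightly towards the other. So every scale is homotopically $1$-admissible. Only finitely many critical values of $\pi_1$-persistence exceed any given positive number \cite[Theorem 7.1]{V1}. Thus the case $k=1$ of Theorems \ref{ThmMain} and \ref{ThmHtpy} recovers \cite[Theorem 4.2]{V2}, apart from the explicit value of the density given there.
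\end{Remark}

\begin{Example}
On the unit sphere $S^n$, every $r<\arccos(-1/(n+1))$ is homotopically $k$-admissible for all $k$. By Jung's theorem, a finite set $A$ of diameter at most $r$ lies in an open hemisphere, with pole $o$ say. Choose $a\in A$ minimizing $\langle a,o\rangle$ and move it along the normalization of $a+\theta o$. At $\theta=0$, its inner product with $b\in A\setminus\{a\}$ has derivative
\[
\langle o,b\rangle-\langle o,a\rangle\langle a,b\rangle\ge\langle o,a\rangle(1-\langle a,b\rangle)>0.
\]
So $A$ is not jammed. For each $k$, dense samples therefore have the first $k$ homotopy groups of $S^n$ throughout this range, in which $\Rips(S^n,r)\simeq S^n$ by \cite[Theorem 7.1]{LMO}.
\end{Example}

\subsection{Stability}

\begin{Theorem}\label{ThmStab}
[Location of spurious bars]
Let $X$ be a compact metric space, $k\geq1$, and $J\subset(0,\infty)$ compact. Suppose $L^X_r(A)$ is $(k-|A|)$-acyclic whenever $r\in J$ and $A$ is a nonempty finite set of diameter at most $r$.
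\begin{enumerate}
\item There is $\delta>0$ such that $\Rips(Y,r-\delta)\subset\Rips(Y,r+\delta)$, and every bonding map between intermediate scales, is $k$-acyclic for all $r\in J$ and all $Y$ with $d_{GH}(X,Y)<\delta$. In particular, if $Y$ is finite and $R$ is a field, no bar of $Y$ of dimension at most $k$ is born in $J$, and none of dimension less than $k$ dies in $J$.
\item If $J$ contains no critical value of the $H_k$-persistence of $X$, then for all sufficiently dense $S\subset X$ the maps $\mu_r$ induce isomorphisms
\[\{H_i(\Rips(S,r))\}_{r\in J}\cong\{H_i(\Rips(X,r))\}_{r\in J},\qquad i\le k.\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The homological version of Proposition \ref{PropSurj}(2) gives a constant $\delta_r$ for each $r\in J$. Cover $J$ by finitely many intervals $(r-\delta_r/2,r+\delta_r/2)$, and let $\delta$ be the least of their radii.

(2) By compactness, for all small $s$ the map $H_k(\Rips(X,r-2s))\to H_k(\Rips(X,r))$ is an isomorphism for every $r\in J$. Apply (1) and Lemma \ref{LemInter}.
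\end{proof}

\section{Dimensions two and three}

Call a three-point set $A\subset X$ a \textbf{tight $r$-triple} if $\diam A\le r$ and $U^X_r(A)=\emptyset$.

\begin{Lemma}\label{LemTight}
In a geodesic space, every geodesic triangle on a tight $r$-triple is a closed geodesic of length $3r$.
\end{Lemma}

\begin{proof}
Let $A=\{a,b,c\}$. If $d(a,b)<r$, moving $a$ slightly towards $c$ gives a point of $U_r(A)$. So all sides have length $r$.

Let $b'$ and $c'$ be the midpoints of the sides $ab$ and $ac$. If $d(b',c')<r$, a midpoint between $b'$ and $c'$ is at distance less than $r/2$ from both, and so lies in $U_r(A)$. Hence $d(b',c')=r$, and the path from $b'$ through $a$ to $c'$ is a geodesic. The other two corners are treated in the same way.
\end{proof}

\begin{Theorem}\label{ThmTwo}
[Obtaining the second homology by finite samples]
Let $X$ be a compact geodesic space and $r>0$. The map $\mu_r$ is an isomorphism on $H_2$ for all sufficiently dense finite $S\subset X$ if and only if no tight $r$-triple is an $r$-limit set. In that case $H_2(\Rips(X,r))$ is finitely generated, and $\mu_r$ is $2$-connected for all sufficiently dense $S$. The condition holds:
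\begin{enumerate}
\item whenever $X$ has no closed geodesic of length $3r$;
\item for all $r$ outside a compact set of measure zero if $X$ is a closed smooth Riemannian manifold, and outside a finite set if the manifold and its metric are real analytic;
\item for all $r$ if $X$ is locally CAT(0).
\end{enumerate}
\end{Theorem}

\begin{proof}
By Remark \ref{RemOne} and Lemma \ref{LemCone}, links of limit sets with at most two points are contractible. So $2$-admissibility, in either version, says exactly that links of three-point limit sets are nonempty. Dense samples always compute $H_0$ and $H_1$. The first assertions now follow from Theorems \ref{ThmMain} and \ref{ThmHtpy}.

(1) This follows from Lemma \ref{LemTight}.

(2) Tight triples require $r\le\diam X$. Let $\iota$ be the injectivity radius and choose an integer $N>6\diam X/\iota$. Consider the function $E=\sum_{i\in\mathbb Z/N}d(x_i,x_{i+1})^2$ on $X^N$. It is smooth near the compact set $C$ on which all $d(x_i,x_{i+1})\le\iota/2$, and analytic there in the analytic case. Equal subdivision of a closed geodesic of length $\ell\le3\diam X$ gives a critical point of $E$ in $C$ with value $\ell^2/N$. The values of $E$ at its critical points in $C$ form a compact set. This set has measure zero by Sard's theorem, and it is finite in the analytic case \cite{SS}.

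(3) Suppose a tight $r$-triple is a limit of triples of diameter less than $r$. After passing to a subsequence, geodesic triangles on those triples converge uniformly to a geodesic triangle $\gamma$ on the tight triple. Eventually they are freely homotopic to $\gamma$, and they are shorter than $3r$. But $\gamma$ is a closed geodesic of length $3r$. It lifts to an axis of a deck transformation of the CAT(0) universal cover, so it is shortest in its free homotopy class \cite[II.4.1, II.6.8]{BH}. This is a contradiction.
\end{proof}

\begin{Corollary}\label{CorTwo}
Let $R$ be a field, $X$ a compact geodesic space, and $J\subset(0,\infty)$ a compact set containing no third of the length of a closed geodesic. Then no finite metric space sufficiently close to $X$ in the Gromov--Hausdorff distance has a two-dimensional bar born in $J$.

If $X$ is a closed real analytic Riemannian manifold, there is a finite set $C\subset[0,\infty)$ with the following property. For each $\eps>0$, every sufficiently dense sample has the same $H_2$-persistence as $X$ on the set of scales at distance at least $\eps$ from $C$.
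\end{Corollary}

\begin{proof}
Theorem \ref{ThmStab} applies with $k=2$ to every compact set of scales at which there are no tight triples. Lemma \ref{LemTight} then gives the first statement.

In the analytic case the $H_2$-persistence of $X$ has finitely many bars \cite[Corollary 3.23]{MW}. Let $C$ consist of $0$, the endpoints of these bars, and the scales of tight triples, which are finite in number by the proof of Theorem \ref{ThmTwo}(2). Apply Theorem \ref{ThmStab}(2), noting that both complexes are contractible at scales above $\diam X$.
\end{proof}

The next result shows that Theorem \ref{ThmTwo}(2) has no analogue in dimension three. It is a Riemannian counterpart of the ellipse example of \cite{AAR}.

\begin{Theorem}\label{ThmThree}
There are real analytic metrics on $S^2$, arbitrarily close to the round one, each having a nonempty open interval of scales $r$ with the following property. For every $s>0$ there is a finite $s$-dense sample for which $\mu_r$ is not an isomorphism on $H_3$.
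\end{Theorem}

\begin{proof}
Let $g_0$ be the unit round metric and $\zeta=\arccos(-1/3)$. Let $\mathcal T\subset(S^2)^4$ be the $SO(3)$-orbit of an ordered regular tetrahedron; its edges have length $\zeta$. For a function $\phi$ on $S^2$ and $T\in\mathcal T$, let $I(T)$ be the sum of the integrals of $\phi$ over the six edges of $T$. A suitable bump function makes $I$ nonconstant, and so does any sufficiently good polynomial approximation of it. Fix such a polynomial $\phi$, and let $d_\lambda$ be the distance of $g_\lambda=e^{2\lambda\phi}g_0$. Since $\zeta<\pi$, the function $d_\lambda(x,y)$ is smooth in $(\lambda,x,y)$ for small $\lambda$ and $d_0(x,y)$ near $\zeta$.

\textbf{Equilateral tetrahedra.} Consider the six equations $d_\lambda(a_i,a_j)=t$ in the unknowns $(a_1,\dots,a_4,t)$. For $\lambda=0$ their differentials are independent along $\mathcal T\times\{\zeta\}$. Indeed, at each vertex the three edge directions meet at angles $2\pi/3$. So a linear relation has equal coefficients on the edges at each vertex, hence on all edges, and the derivative in $t$ forces this coefficient to be zero.

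Apply the implicit function theorem on the six-dimensional normal slices of $\mathcal T\times\{\zeta\}$. For small $\lambda$ we obtain quadruples $A_\lambda(T)$, $T\in\mathcal T$, that are equilateral with side $t_\lambda(T)$. They depend smoothly on $(\lambda,T)$, and $A_0(T)=T$.

Sum the six equations and differentiate at $\lambda=0$. The edge directions at each vertex sum to zero, so the motion of the vertices contributes nothing. We get
\[6\,\partial_\lambda t_\lambda(T)|_{\lambda=0}=I(T).\]
Hence $t_\lambda$ is nonconstant for small $\lambda\neq0$. Let $\min t_\lambda<r<\max t_\lambda$. As $\mathcal T$ is connected, the set $\{t_\lambda<r\}$ has a boundary point $T$. Then $A=A_\lambda(T)$ is an $r$-limit set of four points, equilateral with side $r$.

\textbf{The link of $A$ is empty.} Put $F(x)=\max_i d_\lambda(x,a_i)$. We show that $F\ge r$ everywhere, if $\lambda$ is small.

The edge directions at $a_i$ meet at angles close to $2\pi/3$. So each unit vector at $a_i$ has inner product at most $-1/3$ with one of them. By Taylor's formula, $F(x)\ge r+\rho/3-C\rho^2$ for small $\rho=d_\lambda(x,a_i)$, with $C$ and the range of $\rho$ independent of $T$ and of small $\lambda$. Thus $F\ge r$ on balls of a fixed radius around the vertices.

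For $\lambda=0$ we have $F>\zeta$ away from the vertices. To see this, put $q_i=\langle x,a_i\rangle+1/3$. Then $\sum q_i=4/3$ and $\sum q_i^2=16/9$. If $F(x)\le\zeta$, all $q_i$ are nonnegative, so only one is nonzero and $x$ is a vertex. By compactness, $F>r$ outside the fixed balls for all small $\lambda$, uniformly in $T$.

\textbf{Conclusion.} We have shown that $r$ is not $3$-admissible. Any three points of $S^2$ lie in a closed hemisphere, and $\pi/2<\zeta$. So for small $\lambda$ there are no tight $r$-triples, and $r$ is $2$-admissible. Theorem \ref{ThmMain}, for $k=2$ and $k=3$, completes the proof.
\end{proof}

\section{Metric graphs}

In this section $X$ is a finite connected graph with positive edge lengths, equipped with its path metric. Its closed geodesics are the nonconstant closed paths without backtracking, and their lengths are sums of edge lengths. Hence the set
\[
\Lambda_k=\{0\}\cup\{\ell/n\mid \ell\text{ is the length of a closed geodesic},\ 1\le n\le2k+2\}
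\]
is finite in each bounded interval.

\begin{Lemma}\label{LemPush}
Let $c$ be the largest element of $\Lambda_k$ less than $r$, and let $0<\eta\le(r-c)/4$. If $\sigma\subset X$ has $1\le|\sigma|\le k+1$ and $\diam\sigma<r$, then some point of $U^X_{r-\eta}(\sigma)$ is within $\eta$ of a point of $\sigma$.
\end{Lemma}

\begin{proof}
Call a geodesic between points of $\sigma$ long if its length is at least $r-2\eta$. Note that $r-2\eta\ge2\eta$.

If no long geodesic starts at some $a\in\sigma$, then $a$ is the required point. Suppose next that all long geodesics from some $a\in\sigma$ share their initial segment of length $\eta$, and let $x$ be its endpoint. For $b\in\sigma$ with $d(a,b)\ge r-2\eta$ we have $d(x,b)=d(a,b)-\eta<r-\eta$. For the other $b\in\sigma$ we have $d(x,b)\le d(a,b)+\eta<r-\eta$. So $x$ is the required point.

In the remaining case, choose at each $a\in\sigma$ two long geodesics starting at $a$ whose initial segments of length $\eta$ differ. Each of these $2|\sigma|$ oriented geodesics can be followed by one of the two chosen at its endpoint so that the concatenation backtracks along a length less than $\eta$. Iterating, we obtain a cyclic sequence of $n\le2k+2$ long geodesics.

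Delete the backtracking at each junction. Each geodesic loses less than $2\eta$ of its length, so a nontrivial part of it survives. The result is a closed geodesic whose length satisfies $n(r-4\eta)<\ell<nr$. Then $\ell/n\in\Lambda_k\cap(c,r)$, a contradiction.
\end{proof}

\begin{Theorem}\label{ThmGraph}
[Graphs, with an explicit density]
Let $r>0$ and $k\ge1$, and let $c$ be the largest element of $\Lambda_k$ less than $r$. If $S\subset X$ is $s$-dense and
\[s\le 2^{-k-3}(r-c),\]
then $\mu_r$ is $k$-connected. Consequently, for any $s$-dense $S$, the homotopy and homology persistences of $S$ and $X$ in dimensions less than $k$ are isomorphic on $(0,\infty)\setminus\bigcup_{c\in\Lambda_k}(c,c+2^{k+3}s)$.
\end{Theorem}

\begin{proof}
Put $t_j=r-(2^{j+1}-2)s$ for $0\le j\le k+1$. These numbers are positive, $t_0=r$ and $t_1=r-2s$.

Let $1\le j\le k$, and let $\sigma\subset S$ have $1\le|\sigma|\le k+1$ and $\diam\sigma<r$. Apply Lemma \ref{LemPush} with $\eta=(2^{j+1}-1)s\le(r-c)/4$, and move the resulting point into $S$ by less than $s$. We obtain $y\in S$ at distance less than $r-\eta+s=t_j$ from all points of $\sigma$. It is also at distance less than $\eta+s=t_j-t_{j+1}$ from one of them. Hence $L^S_{t_{j+1}}(\sigma)$ lies in the star of $y$ in $L^S_{t_j}(\sigma)$.

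By Proposition \ref{PropDescent}, $\Rips(S,r-2s)\subset\Rips(S,r)$ is $k$-connected. The same argument applies to $X$ in place of $S$. Lemma \ref{LemInter} finishes the proof.
\end{proof}

To treat all dimensions with one density, we bound the homotopy dimension of the complexes. We do so by representing the Rips graph by boxes, in the sense of Roberts \cite{Rob}. A related bound, using covers of the complement of a graph, appears in \cite{Wood}.

\begin{Proposition}\label{PropBox}
Suppose $X$ has no closed geodesic of length $2r$. Then there is $N$ such that, for every $S\subset X$, the complex $\Rips(S,r)$ is homotopy equivalent to an open subset of $\RR^N$.
\end{Proposition}

\begin{proof}
Let $Z=\{(x,y)\in X^2\mid d(x,y)\ge r\}$. We claim that for each $(x_0,y_0)\in Z$ there are disjoint open neighborhoods $P\ni x_0$, $Q\ni y_0$ and real functions $f$ on $P$, $g$ on $Q$ such that
\[
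d(x,y)<r\iff f(x)<g(y)\qquad\text{for }(x,y)\in P\times Q.
\]
If $d(x_0,y_0)>r$, take small neighborhoods and $f=g=0$.

Let $d(x_0,y_0)=r$. Any two geodesics from $x_0$ to $y_0$ share their initial direction or their final direction, as otherwise they form a closed geodesic of length $2r$. If two of them differ initially, then every geodesic from $x_0$ to $y_0$ differs initially from one of these two, and so all have the same final direction. In either case, all of them cross a common point $z\notin\{x_0,y_0\}$ in the interior of an edge.

For $(x,y)$ near $(x_0,y_0)$, every geodesic from $x$ to $y$ is uniformly close to one from $x_0$ to $y_0$, by compactness. It therefore passes through $z$. So $d(x,y)=d(x,z)+d(z,y)$, and the claim holds with $f(x)=d(x,z)$ and $g(y)=r-d(z,y)$.

Cover the compact set $Z$ by finitely many such products $P_j\times Q_j$, $1\le j\le N$. For $x\in X$ define
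\[
I_j(x)=\begin{cases}(f_j(x),\infty),&x\in P_j,\\(-\infty,g_j(x)),&x\in Q_j,\\ \RR,&\text{otherwise.}\end{cases}
\]
The open boxes $\prod_jI_j(x)$ and $\prod_jI_j(y)$ intersect if and only if $d(x,y)<r$. Finitely many pairwise intersecting boxes have a common point. Hence $\Rips(S,r)$ is the nerve of the boxes indexed by $S$. By the Nerve Theorem \cite[Corollary 4G.3]{Hat}, it is homotopy equivalent to their union.
\end{proof}

\begin{Theorem}\label{ThmGraphAll}
[Obtaining the homotopy type by finite samples]
Let $X$ be a finite connected metric graph. Suppose that $r>\diam X$, or that $X$ has no closed geodesic of length $2r$; this excludes only finitely many $r>0$. Then $\mu_r$ is a homotopy equivalence for all sufficiently dense $S\subset X$. In particular, $\Rips(X,r)$ is homotopy equivalent to a finite complex.
\end{Theorem}

\begin{proof}
If $r>\diam X$, both complexes are contractible. Otherwise Proposition \ref{PropBox} gives $N$, independent of $S$, such that both have the homotopy type of CW complexes of dimension at most $N$. By Theorem \ref{ThmGraph}, $\mu_r$ is $(N+1)$-connected for all sufficiently dense $S$. It thus induces a bijection on homotopy classes of maps from any CW complex of dimension at most $N$. Applying this to the two complexes themselves shows that $\mu_r$ is a homotopy equivalence.
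\end{proof}

Some scales have to be excluded. On a circle of length $2r$, the vertex set $S$ of a regular $2n$-gon gives $\Rips(S,r)\cong S^{n-1}$, the boundary of a cross-polytope. These homotopy types do not stabilize.

\section{Concluding remarks and future work}

Theorem \ref{ThmMain} decides, for each scale and each range of dimensions, whether density alone makes a sample of a compact geodesic space compute the right homology. Outside the case of graphs, our densities come from compactness and are not explicit. It would be useful to bound them in dimension two in terms of curvature and the lengths of closed geodesics.

In dimension one, Virk also showed that one specially chosen finite sample realizes the persistence at all scales above a given $p>0$ \cite[Theorem 4.6]{V2}. In Corollary \ref{CorTwo} and Theorem \ref{ThmGraph} we omit short intervals of scales, and in general this cannot be avoided. For the circle of length $1$ we have $\Rips(S^1,r)\simeq S^3$ for $1/3<r\le2/5$. For a finite sample and $r$ just above $1/3$, the open Rips complex equals the closed one at $1/3$, which has no third homology \cite{AA}.

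Finally, at a scale that is not $k$-admissible, some arbitrarily dense samples fail, but others may succeed. We do not know whether, on a closed analytic manifold, a suitably chosen finite sample always computes the homology through a given dimension.

\end{document}
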